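\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\kato}{\mathbf z}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\eu}{eu}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
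\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Critical slope $p$-adic $L$-functions at Eisenstein primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with a rational $p$-isogeny, where $p$ is an odd prime of good ordinary reduction. We count the zeros of its critical slope $p$-adic $L$-function by means of a classical $\lambda$-invariant and the primes of bad reduction, in the parity to which the Greenberg--Vatsal formula does not apply. For Kato's function, we obtain both of the patterns found by Pollack and Stevens at $p=5$, for all quadratic twists of $X_0(11)$ of conductor prime to $5$, and we identify the unexplained integer in the second pattern. We also show that the auxiliary $L$-function of Loeffler and Zerbes is non-zero for weight two forms of trivial character, whatever the analytic rank.
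\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $p$ be an odd prime and $f$ a cuspidal newform of weight $k\ge2$ and level $N$ prime to $p$, ordinary at $p$. Its Hecke polynomial at $p$ has a unit root $\alpha$ and a root $\beta$ of valuation $k-1$. Kato's zeta element \cite{Kato} gives a $p$-adic $L$-function for each. The function $L_{p,\alpha}$ is bounded, so it has finitely many zeros, but the critical slope function $L_{p,\beta}$ is in general unbounded. Pollack and Stevens \cite{PS} gave a second construction, using overconvergent modular symbols. See \cite{Hansen,BB} for the comparison between the two; our statements all concern Kato's function.

Put $r_n=\frac1{p^n(p-1)}$. For $p=5$ and the twist of $X_0(11)$ by a discriminant $D$, the computations in \cite{PS} point to two different laws for the number of zeros of valuation $>r_n$. If $D<0$ it appears to be $p^n(p-1)+\lambda(L_{p,\alpha})$. If $D>0$ it appears to be $p^n-1+\epsilon$, for an integer $\epsilon$ depending on $D$.

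Loeffler and Zerbes \cite{LZ} used Wach modules to write $L_{p,\beta}$ in terms of two bounded functions, $L_{p,1}$ and $L_{p,2}=\alpha L_{p,\alpha}$. They showed that the first law holds if $\mu(L_{p,2})\le\mu(L_{p,1})$, and that the second holds, with $\epsilon=\lambda(L_{p,1})$, if $\mu(L_{p,2})$ is sufficiently much larger than $\mu(L_{p,1})$. The invariants of $L_{p,1}$ were left undetermined. Their account of the examples was therefore conditional and gave no value for $\epsilon$. For $k=2$ and $L(f,1)=0$ they also left open whether $L_{p,1}\ne0$.

In this paper we show that $L_{p,1}$ is governed by the Selmer group of the residual representation with the \emph{opposite} local condition at $p$, whenever that condition exists. Two earlier results suggest this. For CM forms, $L_{p,\beta}$ is a logarithm times a Katz $L$-function \cite{LLZ}. For Eisenstein series, it is a logarithm times two Kubota--Leopoldt functions \cite{BD}. Our forms are neither, and we compare only the reductions modulo $p$, following the d\'evissage of Greenberg and Vatsal \cite{GV}.

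\subsection{Statement of the main results}

Let $\QQ_\infty$ be the cyclotomic $\Zp$-extension of $\QQ$, and $\omega$ the Teichm\"uller character. For an odd Dirichlet character $\xi\ne\omega$ of order prime to $p$, let $\lambda(\xi)$ be the $\lambda$-invariant of the $\xi$-part of the unramified Iwasawa module. By the Mazur--Wiles theorem it is also that of the Kubota--Leopoldt function $L_p(s,\omega\xi^{-1})$. We set $\lambda(\omega)=-1$.

Let $E/\QQ$ have good ordinary reduction at $p$, with $E[p]$ reducible. Exactly one of the two characters occurring in $E[p]$ is odd; call it $\xi$, and put
\[ \nu(E)=2\lambda(\xi)+b(E). \]
Here $b(E)$ is the sum of local terms \eqref{eq:b}. If $p\ge5$ or $E$ is semistable, it is the number of primes of $\QQ_\infty$ at which $E$ has split multiplicative reduction. We regard the trivial branch of $L_{p,\beta}$ as a function on the open unit disc, and count zeros with multiplicity.

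\begin{lettertheorem}\label{thmA}\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $\xi$ is ramified at $p$. For every $n\ge0$ such that $\nu(E)<(p-2)p^n$, the function $L_{p,\beta}$ has exactly
\[ p^n+\nu(E) \]
zeros of valuation $>r_n$. Its other zeros consist of $p^j(p-1)$ of valuation $r_j$ for each $j\ge n$.
\item[(b)] Suppose that $\xi$ is unramified at $p$, and that $E'[p]$ is non-split at $p$ for some curve $E'$ isogenous to $E$. For $n\gg0$, the function $L_{p,\beta}$ has exactly $p^n(p-1)+\nu(E)$ zeros of valuation $>r_n$.
\end{enumerate}
\end{lettertheorem}

Thus $\epsilon=1+\nu(E)$. Part (a) is the main point. It is the case excluded from \cite{GV}, in which the zeros of the bounded function $L_{p,\alpha}$ are not accounted for by Kubota--Leopoldt functions. Greenberg's conjecture on $\mu(L_{p,\alpha})$ in this case is the subject of \cite{LY}; we need no information about that invariant. The value of $\epsilon$ does use the main conjecture at Eisenstein primes \cite{GV,CGS,KY}. The preprint \cite{KY} is needed only in part (a), when $a_p(E)\equiv1 \bmod p$.

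Part (a) follows from a result about general newforms. Assume that $k\le p-1$, and that the representation $V=V_f^*$ is non-split at $p$. Fix a character $\eta$ of $\Gal(\QQ(\mu_p)/\QQ)$, and let $\lambda_i^\eta,\mu_i^\eta$ be the invariants of the $\eta$-branch of $L_{p,i}$. Let $M$ be the reduction of a stable lattice in $V\otimes\eta^{-1}$. A line $W\subset M$ stable under $G_{\Qp}$ determines a Selmer complex $C(M,W)$, with Euler characteristic $\eu(M,W)$ if its cohomology is finite. We write $\delta^\eta\ge0$ for the defect in Kato's main conjecture, and $h_\ell$ for certain local multiplicities. All of these are defined in \S\ref{setup}.

\begin{lettertheorem}\label{thmB}
Suppose that $W\otimes\eta$ is unramified at $p$ and that $C(M,W)$ has finite cohomology. Then $\mu_1^\eta<\mu_2^\eta$, and
\[ \lambda_1^\eta=k-1+\eu(M,W)-\sum_{\ell\mid N}h_\ell\big(V^*(1)\otimes\eta\big)+\delta^\eta. \]
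If also the ramification index $e$ of the coefficient field satisfies $(k-1)e<p-1$, then $L_{p,\beta}^\eta$ has $(k-1)(p^n-1)+\lambda_1^\eta$ zeros of valuation $>r_n$ for $n\gg0$.

The finiteness hypothesis holds whenever $W$ is $G_\QQ$-stable and even, and then $\eu(M,W)$ is given by Corollary \ref{cor:reducible}.
\end{lettertheorem}

If $M$ is irreducible, the line $W$ is the ordinary local condition for the companion form of $f$ \cite{Gross}. The finiteness hypothesis is then an instance of Greenberg's $\mu=0$ conjecture for that form. We have not been able to prove this, so Theorem \ref{thmB} remains conditional in the irreducible case; see \cite{HY} for recent progress when $p\le3$. Our last result needs no residual hypothesis.

\begin{lettertheorem}\label{thmC}
Let $f$ have weight $2$ and trivial character, with $V$ non-split at $p$. For each $\eta$, at least one of $L_{p,1}^\eta$ and $L_{p,1}^{\eta^{-1}}$ is non-zero. In particular, the trivial branch of $L_{p,1}$ is non-zero.
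\end{lettertheorem}

\subsection{Notation}

Let $K$ be the completed coefficient field of $f$, with ring of integers $\calO$, uniformiser $\varpi$ and residue field $\FF$. Valuations and $\mu$-invariants are normalised by $\ord_p(p)=1$. Write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma_1$, let $\chi$ be the cyclotomic character, and put
\[ \Lambda=\calO[[\Gamma_1]]=\calO[[X]],\qquad \Omega=\Lambda/\varpi=\FF[[X]]. \]
The distribution algebra $\calH(\Gamma_1)$ is the ring of analytic functions of $X$ on the open unit disc. For a torsion $\Lambda$-module $Y$ we write $\lambda(Y)=\dim_KY[1/p]$. For an $\FF$-linear map $u$ with finite kernel and cokernel we write $\ind u=\dim\coker u-\dim\ker u$.

The operators $\vp$ and $\psi$, and the group $\Gamma$, act as usual on series in $\pi$, and $t=\log(1+\pi)$. The Mellin transform $g\mapsto g\cdot(1+\pi)$ is denoted $\mathfrak M$, and the Wach module of a lattice $T$ is denoted $\NN(T)$.

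If $g$ is analytic on the open unit disc and $s>0$, then $v_s(g)$ is the infimum of $\ord_pg(x)$ over $\ord_p x\ge s$. We have $v_s(gg')=v_s(g)+v_s(g')$. The right derivative of $s\mapsto v_s(g)$ is the number of zeros of valuation $>s$.

\section{Setup}\label{setup}

From now on $2\le k\le p-1$, and $V$ is non-split at $p$. Its Hodge--Tate weights are $0$ and $k-1$, and its one-dimensional $G_{\Qp}$-quotient is unramified. Let $T\subset V$ be a $G_\QQ$-stable lattice, and put $M=(T/\varpi T)\otimes\eta^{-1}$.

\subsection{The decomposition of $L_{p,\beta}$}

We collect the results of \cite{LZ} that we use. Put $u=p^{k-1}\alpha/\beta\in\calO^\times$.

\begin{theorem}[{\cite[\S\S4--7]{LZ}}]\label{LZthm}\leavevmode
\begin{enumerate}
\item The module $\NN(V)$ has a basis $n_1=\pi^{1-k}v_1$, $n_2=v_2$, such that in the basis $v_1,v_2$ the operators $\vp$ and $\gamma\in\Gamma$ have upper triangular matrices with entries in $\calO((\pi))$. The diagonal entries are constant units for $\vp$, and are $\chi(\gamma)^{k-1},1$ for $\gamma$.
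\item There are integers $c\le d$ such that $m_1=\varpi^cn_1$ and $m_2=\varpi^dn_2$ form a basis of $\NN(T)$. The representation $T/\varpi T$ is split at $p$ if and only if $c<d$.
\item The elements $(1+\pi)\vp(m_i)$ form an $\calO[[\Gamma]]$-basis of $(\vp^*\NN(T))^{\psi=0}$. Let $\Col_1,\Col_2$ be the coordinates, in this basis, of
\[ 1-\vp:\ H^1_{\mathrm{Iw}}(\Qp,T)=\NN(T)^{\psi=1}\longrightarrow(\vp^*\NN(T))^{\psi=0}. \]
If $\kato$ is Kato's zeta element, then $L_{p,1}=\varpi^c\Col_1(\kato)$ and $L_{p,2}=\varpi^d\Col_2(\kato)$ satisfy
\begin{equation}\label{eq:decomp}
\alpha L_{p,\alpha}=L_{p,2},\qquad -a(0)\beta L_{p,\beta}=L_{p,1}A-L_{p,2}G.
\end{equation}
Here $A=\mathfrak M^{-1}\big((1+\pi)\vp(t/\pi)^{k-1}\big)$ and $G=\mathfrak M^{-1}\big((1+\pi)\vp(a)\big)$ lie in $\calH(\Gamma_1)$.
\item The series $a$ is analytic on the open unit disc, and satisfies
\begin{equation}\label{eq:a}
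a=\alpha t^{k-1}x+up^{1-k}\vp(a),
\end{equation}
where $\pi^{k-1}x\in\Zp[\pi]$ and $t^{k-1}x=(k-2)!+O(t^k)$. If $k=2$ then $x=\frac1\pi+\frac12$.
\item For $0<s<1$ we have $v_s(A)=(k-1)v_s(t/\pi)$ and $v_s(G)=v_s(a)$.
\item If $k=2$ and $\mu_2^\eta\le\mu_1^\eta$, then $L_{p,\beta}^\eta$ has $p^n(p-1)+\lambda_2^\eta$ zeros of valuation $>r_n$ for $n\gg0$.
\end{enumerate}
\end{theorem}

\subsection{Selmer complexes}

Let $S$ be the set of primes dividing $Np$. For a representation $Y$ unramified outside $S$, let $\RG(Y)$ be its Iwasawa cohomology over $\QQ_\infty$ with ramification restricted to $S$. Let $\RG_\ell(Y)$ be the semi-local Iwasawa cohomology at $\ell\in S$. We write $H^i(Y)$ and $H^i_\ell(Y)$ for the cohomology groups, which vanish unless $i\in\{1,2\}$. If $Y$ is a vector space over $\FF$ or $K$, and $\ell\ne p$, put
\[ h_\ell(Y)=\sum_{w\mid\ell}\dim H^0(\QQ_{\infty,w},Y). \]

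\begin{definition}
For an $\FF$-representation $Y$ and a $G_{\Qp}$-stable subspace $W$, set
\[ C(Y,W)=\Cone\big(\RG(Y)\to\RG_p(Y/W)\big)[-1]. \]
If its cohomology is finite, put $\eu(Y,W)=\sum_i(-1)^i\dim H^i(C(Y,W))$.
\end{definition}

The group $H^2_p(Y/W)$ is finite, by local duality. So $C(Y,W)$ has finite cohomology exactly when $H^2(Y)$ is finite and $\mathrm{loc}:H^1(Y)\to H^1_p(Y/W)$ has finite kernel and cokernel. In that case
\begin{equation}\label{eq:eu}
\eu(Y,W)=\ind(\mathrm{loc})+\dim H^2(Y)-\dim H^2_p(Y/W).
\end{equation}

\subsection{The main conjecture}

Write $\mathbf H^i=H^i(T\otimes\eta^{-1})$. By \cite[Theorems 12.4 and 12.5]{Kato}, the module $\mathbf H^1$ is torsion-free of rank one, $\mathbf H^2$ is torsion, and the component $\kato^\eta\in\mathbf H^1[1/p]$ is non-zero.

Kato works with \'etale cohomology over $\ZZ[1/p]$. By the localisation sequence, his $H^1$ is our $\mathbf H^1$, and his $H^2$ is the kernel of the surjection $\mathbf H^2\to\bigoplus_{\ell\mid N}H^2_\ell(T\otimes\eta^{-1})$. By local duality the target has $\lambda$-invariant
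\[ h=\sum_{\ell\mid N}h_\ell\big(V^*(1)\otimes\eta\big). \]
We define
\begin{equation}\label{eq:delta}
\delta^\eta=\lambda\big(\mathbf H^1[1/p]/\Lambda[1/p]\kato^\eta\big)-\lambda(\mathbf H^2)+h.
\end{equation}
Kato's divisibility \cite[Theorem 12.5(3)]{Kato} shows that $\delta^\eta\ge0$, with equality if and only if his main conjecture holds on this branch after inverting $p$. For elliptic curves and $\eta=1$, that is equivalent to Mazur's main conjecture after inverting $p$ \cite[\S17.13]{Kato}.

\begin{theorem}[\cite{GV,CGS,KY}]\label{IMC}
Let $E/\QQ$ have good ordinary reduction at the odd prime $p$, with $E[p]$ reducible. Then Mazur's main conjecture holds for $E$ over $\QQ_\infty$. Hence $\delta^\eta=0$ for $\eta=1$.
\end{theorem}

The case of $\xi$ unramified at $p$ is in \cite{GV}. The case $a_p(E)\not\equiv1\bmod p$ is in \cite{CGS}, and that restriction is removed in \cite{KY}.

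\section{Wach modules modulo $p$}

Let $W\subset M$ be a $G_{\Qp}$-stable line. Inertia acts on $W\otimes\eta$ either trivially or through $\omega^{k-1}$, and $\omega^{k-1}\ne1$ because $2\le k\le p-1$. We say that $W$ has \emph{type} $1$ in the first case and \emph{type} $2$ in the second. There is at most one line of each type. One of type $2$ always exists, and one of type $1$ exists precisely when $c<d$. Put $j_1=k-1$ and $j_2=0$.

\begin{proposition}\label{prop:local}
Let $W$ have type $i$; if $i=2$, assume $\eta\ne\omega^{-1}$. Then the reduction of $\Col_i^\eta$ modulo $\varpi$ factors as
\[ H^1_p(T\otimes\eta^{-1})\longrightarrow H^1_p(M/W)\xrightarrow{\ \kappa\ }\Omega, \]
where $\kappa$ is $\Omega$-linear with finite kernel and cokernel, and
\[ \ind\kappa=j_i-\dim H^2_p(M/W). \]
\end{proposition}

\begin{proof}
Put $R=\FF[[\pi]]$ and $j=j_i$, and denote reduction modulo $\varpi$ by a bar. The span of $\bar m_1$ is a $(\vp,\Gamma)$-submodule, corresponding to the line of type $2$. If $c<d$, then the off-diagonal entries in the basis $m_1,m_2$ are divisible by $\varpi^{d-c}$. The span of $\bar m_2$ is then also a submodule, and it corresponds to the line of type $1$.

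In both cases the $(\vp,\Gamma)$-module of $(M/W)\otimes\eta$ is $D=\FF((\pi))v$, where $v$ is the image of $\pi^j\bar m_i$. Here $\vp(v)\in\FF^\times v$, and $\Gamma$ acts on $v$ through $\omega^j$. The image of $\NN(T)$ in $D$ is $P=\pi^{-j}Rv$. Since $\vp(\pi)=\pi^p$ in $R$, we have $\vp^*P=\pi^{-pj}Rv$. The module $(\vp^*P)^{\psi=0}$ is free over $\FF[[\Gamma]]$ on $(1+\pi)\vp(\bar m_i)$. For $i=1$ this follows from Theorem \ref{LZthm}(3) and the splitting just described. For $i=2$ it is the Mellin isomorphism.

By \cite[\S II]{CC}, the groups $H^1_p(M/W)$ and $H^2_p(M/W)$ are the $\eta$-components of the kernel and cokernel of $\psi-1$ on $D$. As $\psi(\pi^{-pn}R)\subseteq\pi^{-n}R$, the operator $\psi$ preserves $P$ and is locally nilpotent on $D/\pi^{-1}Rv$. If $j=0$, the further piece $\pi^{-1}Rv/Rv$ has character $\omega^{-1}$, which we have excluded. So $\psi-1$ is bijective on $(D/P)^\eta$, and we may replace $D$ by $P$. Define $\kappa$ to be the $\eta$-component of
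\[ 1-\vp:P^{\psi=1}\to(\vp^*P)^{\psi=0}\cong\FF[[\Gamma]]. \]
This gives the required factorisation.

Now consider $\Phi=1-\vp:P\to\vp^*P$. Its composite with the surjection $\psi:\vp^*P\to P$ is $\psi-1$. Hence there is an exact sequence
\[ 0\to\ker\Phi\to P^{\psi=1}\to(\vp^*P)^{\psi=0}\to\coker\Phi\to P/(\psi-1)P\to0. \]
The map $\Phi$ is bijective on $\pi Rv$, where $\vp$ is topologically nilpotent. So it has finite kernel and cokernel, and the sequence gives
\[ \ind\kappa+\dim H^2_p(M/W)=\ind\Phi^\eta=\dim(\vp^*P/P)^\eta. \]
The graded pieces of $\pi^{-pj}Rv/\pi^{-j}Rv$ carry $j(p-1)$ consecutive powers of $\omega$. Each character of $\Delta$ therefore occurs $j$ times.
\end{proof}

\section{Selmer complexes of characters}

\begin{proposition}\label{prop:chars}
Let $\theta:G_\QQ\to\FF^\times$ be unramified outside $S$, and put $\theta'=\omega\theta^{-1}$.
\begin{enumerate}
\item[(a)] If $\theta$ is even, then $C(\theta,\theta)$ has finite cohomology, and
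\[ \eu(\theta,\theta)=\lambda(\theta')+\sum_{\ell\mid N}h_\ell(\theta'). \]
\item[(b)] If $\theta$ is odd, then $C(\theta,0)$ has finite cohomology, and
\[ \eu(\theta,0)=\lambda(\theta)+\sum_{\ell\mid N}h_\ell(\theta'). \]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Here $C(\theta,\theta)=\RG(\theta)$. Let $\xi$ be the Teichm\"uller lift of $\theta'$, let $F$ be the imaginary abelian field it cuts out, and put $F_\infty=F\QQ_\infty$. Then $\theta$ is the reduction of $\calO(1)\otimes\xi^{-1}$. The cohomology of this lift is the $\xi$-part of the Iwasawa cohomology $H^i_F$ of $\calO(1)$ over $F_\infty$.

Let $\calE$ and $\calE_S$ be the inverse limits of the units and $S$-units in this tower, with coefficients in $\calO$. Let $\mathcal X$ and $\mathcal X_S$ be those of the class groups and $S$-class groups. Kummer theory and class field theory (see \cite[Chapters VIII and XI]{NSW}) give $H^1_F=\calE_S$ and exact sequences
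\begin{gather*}
0\to\mathcal X_S\to H^2_F\to\bigoplus_{w\mid Np}\calO\to\calO\to0,\\
0\to\calE\to\calE_S\to\bigoplus_{w\mid p}\calO\to\mathcal X\to\mathcal X_S\to0,
\end{gather*}
where $w$ runs over primes of $F_\infty$. Primes away from $p$ are eventually inert in the tower, which is why they are absent from the second sequence.

Since $\xi$ is odd, $\calE^\xi$ comes from roots of unity. It has $\calO$-rank $1$ if $\xi=\omega$, in which case $\mathcal X^\xi=0$, and otherwise it vanishes. By Ferrero--Washington \cite{FW}, the module $\mathcal X^\xi$ is finitely generated over $\calO$. The same is therefore true of the $\xi$-parts of all the terms. Counting ranks, the contributions of the primes above $p$ cancel, and
\[ \operatorname{rank}_\calO H^{2,\xi}_F-\operatorname{rank}_\calO H^{1,\xi}_F=\lambda(\xi)+\sum_{\ell\mid N}h_\ell(\theta'). \]
For a finitely generated $\calO$-module $Y$ we have
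\begin{equation}\label{eq:rank}
\operatorname{rank}_\calO Y=\dim Y/\varpi Y-\dim Y[\varpi].
\end{equation}
So (a) follows from the long exact sequence for multiplication by $\varpi$.

(b) We first note that the cohomology of $\QQ_\infty$ with finite coefficients is computed by tensoring the Iwasawa complex with $(\Frac\Omega)/\Omega$, in the derived sense. If the Iwasawa complex has finite cohomology, it follows that degree $q$ cohomology over $\QQ_\infty$ is isomorphic to degree $q+1$ Iwasawa cohomology. This holds both globally and semi-locally.

Let $C_c=\Cone\big(\RG(\theta)\to\bigoplus_{\ell\in S}\RG_\ell(\theta)\big)[-1]$. By Poitou--Tate duality, $H^q(C_c)$ is dual to the degree $3-q$ cohomology of $\theta'$ over $\QQ_\infty$. By (a) and the preceding observation, this has the same finite dimension as $H^{4-q}(\theta')$. So $C_c$ has Euler characteristic
\[ \eu(\theta',\theta')=\lambda(\theta)+\sum_{\ell\mid N}h_\ell(\theta). \]
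For $\ell\mid N$ the complex $\RG_\ell(\theta)$ has finite cohomology. We have $\dim H^1_\ell(\theta)=h_\ell(\theta)$ by the same observation, and $\dim H^2_\ell(\theta)=h_\ell(\theta')$ by local duality. Now (b) follows from the exact triangle $C_c\to C(\theta,0)\to\bigoplus_{\ell\mid N}\RG_\ell(\theta)$.
\end{proof}

\begin{corollary}\label{cor:reducible}
Suppose that $W\subset M$ is a $G_\QQ$-stable line with even character $\theta_+$, and let $\theta_-$ be the character of $M/W$. Then $C(M,W)$ has finite cohomology, and
\[ \eu(M,W)=\lambda(\omega\theta_+^{-1})+\lambda(\theta_-)+\sum_{\ell\mid N}\big(h_\ell(\omega\theta_+^{-1})+h_\ell(\omega\theta_-^{-1})\big). \]
\end{corollary}

\begin{proof}
The character $\theta_-$ is odd, since $M$ is. Apply Proposition \ref{prop:chars} to the exact triangle $C(\theta_+,\theta_+)\to C(M,W)\to C(\theta_-,0)$.
\end{proof}

\section{The invariants of the bounded $L$-functions}

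The next result requires no integrality property of $\kato$. We work with a primitive class in $\mathbf H^1$ instead, and the unknown power of $p$ cancels from $\mu_2^\eta-\mu_1^\eta$.

\begin{theorem}\label{thm:invariants}
Let $W\subset M$ have type $i$, with $\eta\ne\omega^{-1}$ if $i=2$. Suppose that $C(M,W)$ has finite cohomology. Then $L_{p,i}^\eta\ne0$, and
\[ \lambda_i^\eta=j_i+\eu(M,W)-h+\delta^\eta. \]
Moreover, $\mu_2^\eta-\mu_1^\eta\ge(d-c)/e$ if $i=1$, and $\mu_2^\eta-\mu_1^\eta\le(d-c)/e$ if $i=2$.
\end{theorem}

\begin{proof}
Choose $y\in\mathbf H^1$ generating the localisation of $\mathbf H^1$ at the prime $(\varpi)$, and write $\kato^\eta=gy$ with $g\in(\Frac\Lambda)^\times$. We have $\mathbf H^2/\varpi=H^2(M)$ and an exact sequence
\begin{equation}\label{eq:bockstein}
0\to\mathbf H^1/\varpi\to H^1(M)\to\mathbf H^2[\varpi]\to0.
\end{equation}
The image $\bar y\in H^1(M)$ of $y$ is not $\Omega$-torsion.

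Let $\rho=\kappa\circ\mathrm{loc}:H^1(M)\to\Omega$. By \eqref{eq:eu} and Proposition \ref{prop:local}, it has finite kernel and cokernel, and
\begin{equation}\label{eq:indrho}
\ind\rho+\dim H^2(M)=j_i+\eu(M,W).
\end{equation}
In particular $\rho(\bar y)\ne0$. But $\rho(\bar y)$ is the reduction of $\Col_i(y)$, so $\mu(\Col_i y)=0$. The other coordinate of $y$ lies in $\Lambda$, so its $\mu$-invariant is at least $0$. As
\[ L_{p,1}^\eta=\varpi^cg\Col_1(y),\qquad L_{p,2}^\eta=\varpi^dg\Col_2(y), \]
we obtain the non-vanishing of $L_{p,i}^\eta$ and the inequalities between the $\mu$-invariants.

For the $\lambda$-invariant, compose $\rho$ with the injection $\Omega\to H^1(M)$ given by $\bar y$. Additivity of the index gives
\begin{equation}\label{eq:lamcol}
\lambda(\Col_iy)=\dim\Omega/\rho(\bar y)\Omega=\ind\rho+\dim H^1(M)/\Omega\bar y.
\end{equation}
Both $\mathbf H^2$ and $Q=\mathbf H^1/\Lambda y$ are finitely generated over $\calO$: the first because $H^2(M)$ is finite, and the second by the choice of $y$. The snake lemma gives $Q[\varpi]=0$, since $\mathbf H^1$ is torsion-free and $\bar y$ is not torsion. Thus \eqref{eq:rank} and \eqref{eq:bockstein} give
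\begin{align*}
\lambda(Q)&=\dim H^1(M)/\Omega\bar y-\dim\mathbf H^2[\varpi],\\
\lambda(\mathbf H^2)&=\dim H^2(M)-\dim\mathbf H^2[\varpi].
\end{align*}
By \eqref{eq:delta}, we therefore have
\[ \lambda(g)=\delta^\eta-h+\lambda(\mathbf H^2)-\lambda(Q)=\delta^\eta-h+\dim H^2(M)-\dim H^1(M)/\Omega\bar y. \]
Adding \eqref{eq:lamcol} and using \eqref{eq:indrho} proves the formula.
\end{proof}

For Theorem \ref{thmC} we use a different argument: the zeta element is isotropic for the local pairing, whereas the basis vector $(1+\pi)\vp(n_2)$ is not.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\iota$ be the involution of $\calH(\Gamma)$ induced by inversion on $\Gamma$. There is an alternating identification $V\cong V^*(1)$. By global reciprocity, the local Iwasawa pairings $\langle\kato,\kato\rangle_\ell$ for $\ell\in S$ add up to zero. Those with $\ell\ne p$ vanish, since the local cohomology there is torsion. So $\langle\kato,\kato\rangle_p=0$.

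Perrin-Riou's explicit reciprocity law, in the form given in \cite[Appendix B]{LZ2}, says that the crystalline pairing of the regulators of two classes is a multiple of their Iwasawa pairing. The crystalline pairing is extended here to be linear in one variable and $\iota$-linear in the other. The regulator of $\kato$ has coordinates $L_{p,\alpha},L_{p,\beta}$ in a basis of $\mathbb D_{\mathrm{cris}}(V)$, on which the pairing is alternating and non-degenerate. Hence
\[ L_{p,\alpha}\,\iota(L_{p,\beta})=L_{p,\beta}\,\iota(L_{p,\alpha}). \]

Suppose that $L_{p,1}$ vanishes on the branches $\eta^{\pm1}$. By \eqref{eq:decomp}, $L_{p,\beta}$ is then a fixed non-zero multiple of $L_{p,\alpha}G$ on both. No branch of $L_{p,\alpha}$ vanishes \cite{Rohrlich}, and $\calH(\Gamma_1)$ is a domain. So $G=\iota(G)$, and in particular $G(\chi)=G(\chi^{-1})$.

Regard $a$ as a distribution on $\Zp$, so that $G$ is its image under $z\mapsto1+pz$. The $n$-th moment of $a$ is $n!$ times its coefficient of $t^n$. We have $tx=1+\sum_{n\ge2}B_nt^n/n!$, with $B_n$ the Bernoulli numbers. By \eqref{eq:a}, the first moment is $0$ and the $n$-th is $\alpha B_n/(1-up^{n-1})$ for $n\ge2$. Expanding $(1+pz)^{-1}$, we find
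\[ G(\chi^{-1})-G(\chi)=\alpha\sum_{n\ge2}\frac{(-p)^nB_n}{1-up^{n-1}}. \]
The term $n=2$ has valuation at most $2$, since $B_2=\frac16$. All the others have valuation at least $3$, since $B_3=0$ and $\ord_pB_n\ge-1$. So the sum is non-zero, a contradiction.
\end{proof}

\section{Counting the zeros}

We need one estimate for $a$. For $k=2$ it is close to \cite[Corollary 7.3]{LZ}, and the proof uses the same iteration.

\begin{lemma}\label{lem:a}
For $0<s\le pr_0$ we have $v_s(a)\ge(k-1)\big(v_s(t)-r_0\big)$.
\end{lemma}

\begin{proof}
Since $\pi^{k-1}x\in\Zp[\pi]$, for all $s>0$ we have
\begin{equation}\label{eq:x}
v_s(t^{k-1}x)\ge(k-1)\big(v_s(t)-s\big).
\end{equation}
If $s>r_0$, then $t$ is a coordinate on the disc $\ord_p\pi\ge s$, and $v_s(t)=s$. Write $t^{k-1}x=\sum b_nt^n$. Letting $s$ tend to $r_0$ in \eqref{eq:x} gives $\ord_pb_n\ge-nr_0$. By \eqref{eq:a},
\[ \frac a\alpha=\frac{b_0}{1-up^{1-k}}+\sum_{n\ge k}\frac{b_nt^n}{1-up^{n+1-k}}. \]
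So for $r_0<s\le pr_0=r_0+1$ we obtain
\[ v_s(a)\ge\min\big(k-1,\ k(s-r_0)\big)\ge(k-1)(s-r_0). \]

If $s\le r_0$, then $v_s(\vp(a))\ge v_{ps}(a)$. Also $v_s(t)=\min_{j\ge0}(p^js-j)=v_{ps}(t)-1$. Hence \eqref{eq:a} and \eqref{eq:x} show that the estimate at $ps$ implies the estimate at $s$. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:zeros}
Suppose that $L_{p,1}^\eta\ne0$ and $\mu_2^\eta-\mu_1^\eta\ge m>(k-1)r_0$. Let $n\ge0$ satisfy
\[ (\lambda_1^\eta-k+1)\,r_n<m-(k-1)r_0, \]
and suppose that every zero of $L_{p,1}^\eta$ has valuation $>r_n$. Then $L_{p,\beta}^\eta$ has $(k-1)(p^n-1)+\lambda_1^\eta$ zeros of valuation $>r_n$. Its other zeros consist of $(k-1)p^j(p-1)$ of valuation $r_j$ for each $j\ge n$.
\end{proposition}

\begin{proof}
For $0<s<1$, Theorem \ref{LZthm}(5) and Lemma \ref{lem:a} give
\begin{align*}
v_s(L_{p,1}^\eta A)&\le\mu_1^\eta+\lambda_1^\eta s+(k-1)\big(v_s(t)-s\big),\\
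v_s(L_{p,2}^\eta G)&\ge\mu_2^\eta+(k-1)\big(v_s(t)-r_0\big).
\end{align*}
By hypothesis, the first bound is strictly smaller than the second on an open interval containing $(0,r_n]$. On that interval, \eqref{eq:decomp} shows that $v_s(L_{p,\beta}^\eta)$ differs by a constant from $v_s(L_{p,1}^\eta)+(k-1)v_s(t/\pi)$. The zeros of $t/\pi$ are the points $\zeta-1$ with $1\ne\zeta\in\mu_{p^\infty}$. There are $p^j(p-1)$ of them of valuation $r_j$ for each $j\ge0$. Taking right derivatives in $s$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The line $W$ has type $1$, so $c<d$. Theorem \ref{thm:invariants} gives the formula for $\lambda_1^\eta$, and shows that $\mu_2^\eta-\mu_1^\eta\ge1/e$. If $(k-1)e<p-1$, then Proposition \ref{prop:zeros} applies with $m=1/e$ for all large $n$. The last assertion is Corollary \ref{cor:reducible}.
\end{proof}

Now let $E$ be as in Theorem \ref{thmA}, with $V=V_pE$, $K=\Qp$ and $\eta=1$. Define
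\begin{equation}\label{eq:b}
b(E)=\sum_{\ell\mid N}\big(h_\ell(\xi)+h_\ell(\omega\xi^{-1})-h_\ell(V)\big).
\end{equation}
Suppose that $E$ has multiplicative reduction at $\ell$. The characters of $E[p]$ at $\ell$ are $\tau$ and $\omega\tau$, where $\tau$ is unramified, $\tau^2=1$, and $\tau=1$ exactly when the reduction is split. The inertia invariants of $V$ are $\Qp(1)\otimes\tau$, so $h_\ell(V)=h_\ell(\omega\tau)$. The summand is therefore $h_\ell(\tau)$. This is the number of primes of $\QQ_\infty$ above $\ell$ in the split case, and $0$ otherwise.

If $E$ has additive reduction at $\ell$, then $h_\ell(V)=0$. If also $p\ge5$, then $E[p]$ has no inertia invariants, since the component group has order at most $4$. Both characters are then ramified at $\ell$, and the summand vanishes. This justifies the description of $b(E)$ in the introduction.

\begin{proof}[Proof of Theorem \ref{thmA}]
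The curve $E$ does not have complex multiplication. Otherwise $p$ would split in the CM field, and $E[p]$ would be induced from a character distinct from its conjugate, hence irreducible. So $V$ is non-split at $p$, by \cite[IV, A.2.4]{Serre}.

(a) Replacing $E$ by a $p$-isogenous curve if necessary, we may assume that $M=E[p]$ contains a $G_\QQ$-stable line $W$ with the even character $\omega\xi^{-1}$. This line is unramified at $p$, so it has type $1$. By Corollary \ref{cor:reducible},
\begin{equation}\label{eq:nu}
\eu(M,W)-h=2\lambda(\xi)+b(E)=\nu(E).
\end{equation}
Theorems \ref{thm:invariants} and \ref{IMC} give $\lambda_1=1+\nu(E)$ and $\mu_2-\mu_1\ge1$.

We apply Proposition \ref{prop:zeros} with $m=1$. Its inequality reads $\nu(E)<(p-2)p^n$, which is our hypothesis. The zeros of $L_{p,1}$, if there are any, are roots of a distinguished polynomial of degree $\lambda_1$ over $\Zp$. They have valuation at least $1/\lambda_1>r_n$. This proves (a).

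(b) Take $T=T_pE'$, so that $c=d$. The $G_\QQ$-stable line $W\subset M$ is the only $G_{\Qp}$-stable line, and so has type $2$. Being ramified at $p$, it has the even character $\omega\xi^{-1}$. Thus \eqref{eq:nu} holds again. Theorems \ref{thm:invariants} and \ref{IMC} give $\mu_2\le\mu_1$ and $\lambda_2=\nu(E)$; the latter is the formula of \cite{GV}. Now apply Theorem \ref{LZthm}(6).
\end{proof}

For curves with a rational torsion point no class group remains in the formula.

\begin{corollary}
Let $E/\QQ$ be semistable, with a rational point of odd prime order $p$ and good reduction at $p$. Let $b$ be the number of primes of $\QQ_\infty$ of split multiplicative reduction. If $b-2<(p-2)p^n$, then $L_{p,\beta}$ has exactly $p^n+b-2$ zeros of valuation $>r_n$. In particular, if $b<p$, its order of vanishing at the trivial character is at most $b-1$.
\end{corollary}

\begin{proof}
The torsion point reduces to a point of order $p$, so $E$ is ordinary at $p$. We have $\xi=\omega$ and $\nu(E)=b-2$. Apply Theorem \ref{thmA}(a), with $n=0$ for the last assertion.
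\end{proof}

We end with the examples of Pollack and Stevens.

\begin{corollary}
Let $p=5$, and let $E$ be the twist of $X_0(11)$ by the character $\chi_D$, where $D$ is $1$ or a fundamental discriminant prime to $5$. Put $b=1$ if $\chi_D(11)=1$, and $b=0$ otherwise. For $n\gg0$, the number of zeros of $L_{p,\beta}$ of valuation $>r_n$ is
\[ \begin{cases}
5^n+2\lambda(\omega\chi_D)+b&\text{if }D>0,\\
4\cdot5^n+2\lambda(\chi_D)+b&\text{if }D<0.
\end{cases} \]
\end{corollary}

\begin{proof}
The characters of $E[5]$ are $\chi_D$ and $\omega\chi_D$. The curve $X_0(11)$ has split multiplicative reduction at $11$. Since $11^4\equiv16\bmod25$, the prime $11$ is inert in $\QQ_\infty$, so $b(E)=b$. For $D>0$ we apply Theorem \ref{thmA}(a).

For $D<0$ we check the hypothesis of part (b), which is unaffected by twisting. By Ribet's lemma, some curve $E'$ isogenous to $X_0(11)$ has $E'[5]$ a non-split extension of $\ZZ/5$ by $\mu_5$. Its class is a non-trivial element of the subgroup of $\QQ^\times/\QQ^{\times5}$ generated by $5$ and $11$. This subgroup injects into $\QQ_5^\times/\QQ_5^{\times5}$, again because $11^4\not\equiv1\bmod25$. So $E'[5]$ is non-split at $5$.
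\end{proof}

The integer in the second law is therefore $\epsilon=1+2\lambda(\omega\chi_D)+b$. For $X_0(11)$ itself it is $0$.

\end{document}
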